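\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\tS}{\tilde\Sigma}
\title{Determination of General Domains from the Total Ionic Charge of Poisson--Boltzmann Type Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the total ionic charge of Poisson--Boltzmann (PB) type equations determines the shape of the domain. The boundary potential is constant on each electrode, and each measurement is a single number. In dimensions two and three we obtain the following results, with no assumption of symmetry, convexity or genericity.
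\begin{itemize}
\item For the modified PB equation of one monovalent salt, the boundary layer expansion of the charge--voltage curve determines every real-analytic domain with connected boundary, up to congruence.
\item For the classical PB equation, the charge--voltage curves of all electrolytes determine every domain that has compact boundary and is regular for the Dirichlet problem. The analogous statement holds for the charge-conserving PB equation in smooth cells with two electrodes.
\end{itemize}
Both results hold for generic smooth domains in every dimension. In dimension $16$ and higher there are noncongruent convex analytic domains with identical PB charges. The proofs regard the potential as time and the nonlinearity as the control of a Hamiltonian system of hypersurfaces.
\end{abstract}

\section{Introduction}
An electrode held at a fixed potential in an electrolyte gathers a diffuse layer of ions. The total charge of this layer is easy to measure, and it depends on the shape of the electrode. This raises two questions.
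\begin{itemize}
\item The direct problem: how is the charge computed from the geometry?
\item The inverse problem: how much of the geometry does the charge contain?
\end{itemize}
The second question underlies the use of capacitance data as a probe of surface shape (cf.\ \cite{DKU}). We show that in the physical dimensions the charge contains all of the geometry.

The electric potential $\phi$ solves the Poisson--Boltzmann (PB) type equation
\begin{equation}\label{PB}
-\epsilon\Delta\phi=f(\phi)\quad\text{in }\Omega,\qquad \phi=V\quad\text{on }\partial\Omega,
\end{equation}
where $\epsilon>0$ is the dielectric constant and $V>0$ is a constant. We assume the following.
\begin{itemize}
\item[(A1)] The charge density $f$ is smooth and $f'<0$ on $\R$.
\item[(A2)] The reference potential is zero, that is, $f(0)=0$.
\item[(A3)] $\Omega\subset\R^d$ is open and connected, its boundary is compact and nonempty, and every boundary point is regular for the Dirichlet problem.
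\end{itemize}
Thus $\Omega$ may be a bounded pore or the exterior of a cluster of particles. Lipschitz domains and the Koch snowflake satisfy (A3). The classical PB equation has
\begin{equation}\label{classical}
f(\phi)=\sum_{i=1}^Iz_ic_ie^{-z_i\phi},\qquad z_i\in\mathbb Z\setminus\{0\},\quad c_i>0,
\end{equation}
with $\sum_iz_ic_i=0$. The modified PB equation of a monovalent salt with volume fraction $\theta\in(0,1)$ has (cf.\ \cite{BAO})
\begin{equation}\label{modified}
f(\phi)=-\frac{\sinh\phi}{1+\theta(\cosh\phi-1)}.
\end{equation}

Put $W(s)=-\int_0^sf$. Problem \eqref{PB} has a unique bounded solution. It is continuous on $\overline\Omega$, satisfies $0<\phi<V$ in $\Omega$, decays exponentially if $\Omega$ is unbounded, and minimizes $\int_\Omega(\frac\epsilon2|\nabla\phi|^2+W(\phi))$. We write $\E_\Omega$ for the minimal energy. The total ionic charge is
\begin{equation}\label{Q}
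Q_\Omega(f,V,\epsilon)=\int_\Omega f(\phi)\,\dd x=-\partial_V\E_\Omega .
\end{equation}

Earlier work concerns the direct problem. Boundary layer expansions for semilinear Dirichlet problems are classical (cf.\ \cite{Fife}), and curvature corrections to the double layer were computed in \cite{DGRP}. Lyu and Lin \cite{LL} proved two-term expansions for local and nonlocal PB type equations in general bounded smooth domains. For \eqref{PB} their result gives
\begin{equation}\label{twoterm}
Q_\Omega=-\sqrt{\epsilon}\,\sqrt{2W(V)}\,|\partial\Omega|+\epsilon\,\frac{\int_0^V\sqrt{2W}}{\sqrt{2W(V)}}\,(d-1)\int_{\partial\Omega}H\,\dd S+o(\epsilon),
\end{equation}
where $H$ is the mean curvature. So the charge determines the area and the total mean curvature of the boundary.

For the linearized equation $f(\phi)=-\phi$, the charge is equivalent to the heat content of $\Omega$, and each order of its expansion gives one curvature integral (cf.\ \cite{BDK,BG}). The inverse problem is then a relative of Kac's question on the shape of a drum \cite{Kac}. That question has a negative answer in general \cite{GWW}, and Zelditch's theorem for analytic plane domains \cite{Z} assumes a mirror symmetry. Nonlinearity is known to help in elliptic inverse problems when a Dirichlet-to-Neumann map is given (cf.\ \cite{FO,LLLS}). Here the boundary is unknown, and neither the input nor the output has any spatial resolution. We know of no earlier uniqueness theorem for general domains from such data.

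Our first result uses a single nonlinearity, subject to the following condition.
\begin{itemize}
\item[(A4)] $f$ is a rational function of $e^\phi$, and it has a pole with nonzero residue in the complex $\phi$-plane.
\end{itemize}
The function \eqref{modified} satisfies (A1), (A2) and (A4), since it is $-1/\theta$ times the logarithmic derivative of its denominator. Two sets are called congruent if an isometry of $\R^d$ maps one onto the other.

\begin{theorem}\label{thm1}
Let $d\in\{2,3\}$ and $V_0>0$. Let $f$ satisfy (A1), (A2) and (A4), and let $\Omega,\tO$ be real-analytic domains satisfying (A3). Suppose that
\begin{equation}\label{hyp1}
Q_\Omega(f,V,\epsilon)-Q_{\tO}(f,V,\epsilon)=O(\epsilon^N)\quad\text{as }\epsilon\to0^+
\end{equation}
for every $N$ and every $V\in(0,V_0]$. Then the components of $\partial\Omega$ and $\partial\tO$ can be paired so that the members of each pair are congruent, by an isometry that matches the outer normals. In particular, if $\partial\Omega$ is connected, then $\Omega$ and $\tO$ are congruent.
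\end{theorem}

\begin{remark}
The coefficients of the expansion of $Q_\Omega$ are integrals of local invariants (see Proposition~\ref{propA}). Hence the converse of Theorem~\ref{thm1} holds as well. For the same reason analyticity cannot be dropped: sliding one of two disjoint smooth bumps along a sphere changes no coefficient.
\end{remark}

Exact charges determine much rougher domains, including the positions of their holes. They also allow us to treat the charge-conserving PB (CCPB) equation
\begin{equation}\label{CCPB}
-\epsilon\Delta\phi=\sum_{i=1}^I\frac{|\Omega|\,\bar c_iz_ie^{-z_i\phi}}{\int_\Omega e^{-z_i\phi}\,\dd y}\quad\text{in }\Omega,\qquad\phi=V\ \text{on }\Gamma_+,\qquad\phi=0\ \text{on }\Gamma_-.
\end{equation}
Here $\Omega$ is a bounded smooth domain whose boundary components are divided into two nonempty electrodes $\Gamma_\pm$; we call this a cell. The valences are nonzero integers, and the mean concentrations $\bar c_i>0$ satisfy $\sum_iz_i\bar c_i=0$. The problem has a unique smooth solution (cf.\ \cite{CI,Lee}). The ions have zero net charge, so the measured quantity is the electrode charge $\epsilon\int_{\Gamma_+}\partial_\nu\phi\,\dd S$.

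\begin{theorem}\label{thm2}
Let $d\in\{2,3\}$, and fix $\epsilon>0$ and $V_0>0$.
\begin{itemize}
\item[(a)] Let $\Omega,\tO$ satisfy (A3). If $Q_\Omega(f,V,\epsilon)=Q_{\tO}(f,V,\epsilon)$ for all $V\in(0,V_0]$ and all $f$ of the form \eqref{classical} with $f(0)=0$, then $\Omega$ and $\tO$ are congruent.
\item[(b)] If two cells have the same electrode charge for all $V\in(0,V_0]$ and all electrolytes in \eqref{CCPB}, then they are congruent by an isometry that matches the electrodes.
\end{itemize}
\end{theorem}

Some restriction on the dimension is necessary. Let $A$ denote the shape operator. We call a hypersurface \emph{generic} if $\tr A,\dots,\tr A^{d-1}$ have linearly independent gradients at one point at least. This asks that a nonzero polynomial in the $3$-jet not vanish identically on the hypersurface, so it is an open and dense condition.

\begin{theorem}\label{thm3}
\begin{itemize}
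\item[(a)] For $d\ge4$, Theorem~\ref{thm1} holds if every component of $\partial\Omega$ is generic, and Theorem~\ref{thm2} holds if $\partial\Omega$ is smooth and generic. Nothing more is required of $\tO$.
\item[(b)] For $d\ge16$ there are noncongruent bounded, strictly convex, real-analytic domains $\Omega^\pm\subset\R^d$ such that $Q_{\Omega^+}(f,V,\epsilon)=Q_{\Omega^-}(f,V,\epsilon)$ for all $V$, all $\epsilon$ and all $f$ satisfying (A1)--(A2).
\end{itemize}
\end{theorem}

\begin{remark}
The classical nonlinearity \eqref{classical} does not satisfy (A4), and Theorem~\ref{thm2} uses ions of arbitrarily high valence. We do not know whether one classical salt, such as $f=-\sinh$, suffices. We also leave open the nongeneric domains in dimensions $4\le d\le15$, and we prove no stability estimate.
\end{remark}

For the proof of Theorem~\ref{thm1}, we observe that $\E_\Omega$ solves a Hamilton--Jacobi equation on the space of shapes, with $V$ as time. The coefficients of its expansion are therefore combinations of iterated integrals in $V$. Under (A4) these integrals are linearly independent, so each order in $\epsilon$ splits into many geometric integrals. Their integrands include an algebra $\A$ that is closed under taking first variations. We then show that the joint distribution of the elements of $\A$ determines both fundamental forms on a piece of the boundary.

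For the proof of Theorem~\ref{thm2}, we work on the level sets of $\phi$, almost all of which are smooth however rough $\partial\Omega$ is. They evolve by a Hamiltonian system with control $f$. By varying $f$ near one level we recover the same algebra $\A$ on that level set. Analytic continuation of $\phi$ then gives the domain.

Several tools come from other subjects. The recovery of a state from iterated Lie derivatives of an output is the observability method of control theory \cite{Fliess,HK}. Hamilton--Jacobi recursions for local boundary functionals are used in holographic renormalization \cite{BVV}. Our Poisson bracket has the form of Zakharov's bracket for water waves \cite{Zak}. The comparison of surfaces through the images of their invariants is Cartan's method (cf.\ \cite{COSTH}). The examples in Theorem~\ref{thm3}(b) are built from the Clifford systems of \cite{FKM}.

We use the following notation.
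\begin{itemize}
\item A \emph{surface} $\Sigma$ is a closed smooth embedded hypersurface of $\R^d$, possibly disconnected, with a unit normal $\nu$. On $\partial\Omega$ we take the outer normal.
\item $A=\nabla\nu$ and $\kappa=\tr A=(d-1)H$. For functions on $\Sigma$, the operators $\nabla$ and $\Delta$ are intrinsic.
\item $\lambda=\sqrt\epsilon$. A tilde marks the objects attached to $\tO$.
\end{itemize}
Sections~\ref{sec2}, \ref{sec3} and \ref{sec4} contain the proofs of the three theorems. Appendix~\ref{appA} treats the boundary layer expansion, and Appendix~\ref{appB} the iterated integrals.

\section{Proof of Theorem \ref{thm1}}\label{sec2}
We construct the algebra $\A$ in Section~\ref{sec21} and show in Section~\ref{sec22} that its integrals determine a piece of a surface. These two steps are purely geometric and are used again in Section~\ref{sec3}. In Section~\ref{sec23} we extract the integrals from the charge.

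\subsection{An algebra of curvature invariants}\label{sec21}
An \emph{invariant} is a linear combination of complete contractions of tensors $\nabla^{i_1}A\otimes\dots\otimes\nabla^{i_r}A$. Such a contraction has $r$ \emph{factors} and \emph{weight} $\sum_l(i_l+1)$. We identify invariants that agree on all surfaces. The space $\I_j$ of invariants of weight $j$ has finite dimension, and $\I_0=\R$.

For $a\in C^\infty(\Sigma)$, let $DY[a]$ be the derivative of a quantity $Y$ under the deformation $p\mapsto p+sa(p)\nu(p)$ at $s=0$. The metric varies by $2aA$, the area element by $\kappa a\,\dd S$, and
\begin{equation}\label{var}
D\kappa[a]=-\Delta a-|A|^2a,\qquad D(\nabla^iA)[a]=-\nabla^{i+2}a+\cdots.
\end{equation}
The omitted terms have order at most $i$ in $a$ and contain at least one factor. For an invariant $Y$, the first variation of $\int_\Sigma Y\,\dd S$ is $\int_\Sigma E(Y)a\,\dd S$, where
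\[
E(Y)=(DY)^*[1]+\kappa Y
\]
and $*$ is the formal adjoint. The map $E$ sends $\I_j$ to $\I_{j+1}$.

Near $\Sigma$, write $x=y+r\nu(y)$ with $y\in\Sigma$, and set $z=\int_0^r\det(1+tA(y))\,\dd t$. Then $\dd x=\dd S_y\,\dd z$. So if a graph $z=Z(y)$ is varied by $\delta Z$, its normal velocity $a$ satisfies
\begin{equation}\label{graph}
a\,\dd S=\delta Z\,\dd S_y .
\end{equation}
Thus, on every nearby graph, $E(Y)$ is the gradient of $Z\mapsto\int Y\,\dd S$ for the fixed measure $\dd S_y$. The symmetry of second derivatives at $Z=0$ gives
\begin{equation}\label{selfadj}
(DX)^*=DX\quad\text{whenever }X=E(Y).
\end{equation}

Let $\A$ be the smallest linear space of invariants such that
\begin{equation}\label{closure}
k\ge0,\quad Y_1,\dots,Y_k\in\A\quad\Longrightarrow\quad E(Y_1)\cdots E(Y_k)\in\A ,
\end{equation}
where the empty product is $1$. These products span $\A$, so $\A$ is an algebra with $E(\A)\subset\A$.

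\begin{lemma}\label{lemA}
\begin{itemize}
\item[(a)] If $Y\in\A$, then $\dot Y:=DY[1]\in\A$. Moreover, $\tr A^k\in\A$ for all $k$, and $\Delta\kappa\in\A$.
\item[(b)] For each $N\ge1$ there is $X_N\in E(\A)$ such that $DX_N-(-\Delta)^N$ has order less than $2N$.
\item[(c)] Let $Y_1,Y_2\in\A$. There are finitely many elements of $\A$ whose values at a point determine the values of $\langle\nabla Y_1,\nabla Y_2\rangle$ and $A(\nabla Y_1,\nabla Y_2)$ at that point, by a rule independent of the surface.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $X\in E(\A)$, \eqref{selfadj} gives $\dot X=E(X)-\kappa X$, which lies in $\A$ because $\kappa=E(1)$. The Leibniz rule extends this to all of $\A$. The remaining claims follow from
\[
D(\tr A^k)[1]=-k\tr A^{k+1},\qquad \tfrac12E(\kappa^2)=-\Delta\kappa-|A|^2\kappa+\tfrac12\kappa^3 .
\]

(b) Put $X_1=\kappa$ and, using \eqref{selfadj},
\[
X_{N+1}=\tfrac12E(\kappa X_N)=\tfrac12\big(D\kappa[X_N]+DX_N[\kappa]+\kappa^2X_N\big).
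\]
Then $X_N\in\I_{2N-1}$. Suppose that $X_N$ equals $(-\Delta)^{N-1}\kappa$ plus terms with at least two factors. These terms involve $\nabla^iA$ only for $i\le2N-3$. By \eqref{var}, $DX_N-(-\Delta)^N$ has order less than $2N$, and each of its coefficients contains a factor. Hence $X_{N+1}$ equals $(-\Delta)^N\kappa$ plus terms with at least two factors, and (b) follows by induction.

(c) Let $Y\in\A$, and choose $N$ such that $2N-1$ exceeds the order of $DY$. For a constant $t$,
\[
E\big(X_N(Y-t)^{2N}\big)=DX_N\big[(Y-t)^{2N}\big]+2N(DY)^*\big[X_N(Y-t)^{2N-1}\big]+\kappa X_N(Y-t)^{2N}.
\]
The left side is a polynomial in $t$ with coefficients in $\A$, so substituting $Y$ for $t$ in it gives an element of $\A$. To find the value of this element at $p$, take $t=Y(p)$ on the right. The last two terms vanish at $p$, and the first equals $(-1)^N(2N)!\,|\nabla Y(p)|^{2N}$. Therefore $|\nabla Y|^{2N}\in\A$. By polarization this proves the claim for $\langle\nabla Y_1,\nabla Y_2\rangle$. By (a), $\A$ also contains
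\[
D\big(|\nabla Y|^{2N}\big)[1]=2N|\nabla Y|^{2N-2}\big(\langle\nabla Y,\nabla\dot Y\rangle-A(\nabla Y,\nabla Y)\big).
\]
This determines $A(\nabla Y,\nabla Y)$ where $\nabla Y\neq0$, and elsewhere that quantity is zero. Polarization completes the proof.
\end{proof}

\subsection{Local congruence of surfaces}\label{sec22}
We let each surface carry a function $\pi$. It will be constant for Theorem~\ref{thm1}, and it will record the electric field for Theorem~\ref{thm2}.

\begin{proposition}\label{rigid}
Let $\Sigma,\tS$ be nonempty surfaces with smooth functions $\pi,\tilde\pi$ such that
\begin{equation}\label{moments}
\int_\Sigma\pi^kY\,\dd S=\int_{\tS}\tilde\pi^kY\,\dd S\quad\text{for all }k\ge0\text{ and }Y\in\A .
\end{equation}
Assume one of the following.
\begin{itemize}
\item[(i)] Some $Y_1,\dots,Y_{d-1}\in\A$ have independent gradients at a point of $\Sigma$ or of $\tS$.
\item[(ii)] $d=3$, and $\dd\kappa\not\equiv0$ on one of the surfaces. On both, $\dd\kappa\wedge\dd\pi=0$ and $\dd\kappa\wedge\dd Y=0$ for all $Y\in\A$.
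\item[(iii)] On both surfaces, $\kappa$ and $\pi$ are locally constant.
\end{itemize}
Then an isometry of $\R^d$ maps a nonempty open piece of $\Sigma$ onto a piece of $\tS$, taking $\nu$ to $\tilde\nu$ and $\pi$ to $\tilde\pi$.
\end{proposition}
\begin{proof}
Consider a map whose finitely many components are $\pi$ and elements of $\A$. By \eqref{moments}, it sends the two area measures to compactly supported measures with the same moments. These measures coincide, so the map has the same image on $\Sigma$ and on $\tS$.

\emph{Case (i).} Let $Y=(Y_1,\dots,Y_{d-1})$. Let $\Psi$ consist of $\pi$ and the elements that Lemma~\ref{lemA}(c) provides for all pairs $Y_i,Y_j$. By Sard's theorem, the image of $Y$ contains a ball $B$ over which $Y$ is a trivial finite covering on both surfaces. On each sheet, $\Psi$ is a smooth function of $Y\in B$. Call these functions $\Psi_l$ on $\Sigma$ and $\tilde\Psi_l$ on $\tS$. Since $(Y,\Psi)$ has the same image on both surfaces, the finitely many closed sets $\{\Psi_1=\tilde\Psi_l\}$ cover $B$. One of them contains a ball. Over that ball, use $Y$ as coordinates on the two sheets. By Lemma~\ref{lemA}(c), the sheets have the same first and second fundamental forms, and they have the same $\pi$. Bonnet's uniqueness theorem gives the isometry.

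\emph{Case (ii).} The image of $\kappa$ contains an interval of values that are regular on both surfaces. Its preimage is a finite union of cylinders. On each cylinder, $\pi$ and all elements of $\A$ are functions of $\kappa$. The covering argument of Case (i) gives a smaller interval, and a cylinder over it in each surface, on which
\[
\pi,\quad|A|^2,\quad\Delta\kappa,\quad|\nabla\kappa|,\quad A(\nabla\kappa,\nabla\kappa)
\]
are the same functions of $\kappa$. Put $s=\int\dd\kappa/|\nabla\kappa|$. Then $|\nabla s|=1$, and $\Delta s$ is the same function of $s$ on both cylinders. Let $t$ be arclength along a piece of a level curve $s=s_0$, extended so as to be constant on the gradient lines of $s$. The metric is $\dd s^2+\rho^2\dd t^2$, with $\partial_s\log\rho=\Delta s$ and $\rho=1$ at $s=s_0$. So the two metrics agree.

In the associated orthonormal frame, the three quantities $A_{11}$, $A_{22}=\kappa-A_{11}$ and $2A_{12}^2=|A|^2-A_{11}^2-A_{22}^2$ are the same functions of $s$ on both cylinders. Shrink the interval so that $A_{12}$ vanishes everywhere or nowhere, and orient $t$ so that $A_{12}\ge0$. Then the second fundamental forms agree too, and Bonnet's theorem applies.

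\emph{Case (iii).} A closed connected embedded hypersurface of constant mean curvature is a round sphere \cite{Al}. The value of $\kappa$ fixes its radius and the direction of its normal. It suffices to choose a component of each surface with the same value of $(\kappa,\pi)$.
\end{proof}

\subsection{The Hamilton--Jacobi equation for the boundary layer expansion}\label{sec23}
\begin{proposition}\label{extract}
Let $d\ge2$, let $f$ satisfy (A1), (A2) and (A4), and let $\Omega,\tO$ be smooth domains satisfying (A3) and \eqref{hyp1}. Then $\int_{\partial\Omega}Y\,\dd S=\int_{\partial\tO}Y\,\dd S$ for all $Y\in\A$.
\end{proposition}
\begin{proof}
\emph{Step 1: the recursion.} Let $\mathbb S_j$ be the finite-dimensional space of functionals $\Sigma\mapsto\int_\Sigma Y\,\dd S$ with $Y\in\I_j$. For $S=\int Y$ we write $S'=E(Y)$. Proposition~\ref{propA} gives $\lambda\partial_\nu\phi\sim\sum_j\lambda^jq_j(V)$ with $q_j(V)\in\I_j$. Since $\partial_V\E_\Omega=-Q_\Omega=\lambda^2\int_{\partial\Omega}\partial_\nu\phi\,\dd S$, we get
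\[
\E_\Omega\sim\sum_{j\ge0}\lambda^{j+1}S_j(V)[\partial\Omega],\qquad S_j(V)=\int_0^V\!\Big(\int q_j(v)\,\dd S\Big)\dd v\in\mathbb S_j .
\]
Move $\partial\Omega$ with normal velocity $a$. The variation of $\phi$ has boundary value $-a\,\partial_\nu\phi$, which gives Hadamard's formula
\[
\delta\E_\Omega=\int_{\partial\Omega}\Big(W(V)-\tfrac12(\lambda\partial_\nu\phi)^2\Big)a\,\dd S .
\]
The expansions are uniform along a smooth family of domains. So we may integrate this formula along the family, compare powers of $\lambda$, and differentiate again. As $\Omega$ and $a$ are arbitrary, we obtain the identity of formal series of invariants
\[
\sum_j\lambda^{j+1}S_j'=W-\frac12\Big(\sum_j\lambda^jq_j\Big)^2 .
\]
For $V>0$ we have $q_0=\sqrt{2W}>0$. Taking the square root gives
\begin{equation}\label{HJ}
\sum_j\lambda^j\,\partial_VS_j=\sum_{k\ge0}u_k(V)\int\Big(\sum_j\lambda^{j+1}S_j'\Big)^k\dd S,\qquad u_k=\sqrt2\,(-1)^k\binom{1/2}{k}W^{\frac12-k}.
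\end{equation}
The terms $j=0,1$ reproduce \eqref{twoterm}.

Fix $J$ and let $\mathbb S=\bigoplus_{j\le J}\mathbb S_j$. In what follows, terms of weight greater than $J$ are discarded. Define polynomial vector fields on $\mathbb S$ by $\xi_k(S)=\int(S')^k\,\dd S$; they vanish for $k>J$. In \eqref{HJ} the power of $\lambda$ equals the weight. Hence the curve $S(V)=\sum_{j\le J}S_j(V)$ satisfies
\begin{equation}\label{ODE}
\partial_VS=\sum_{k=0}^Ju_k(V)\,\xi_k(S)\quad\text{for }V>0,\qquad S(0^+)=0 .
\end{equation}

\emph{Step 2: separation of the vector fields.} Let $\ell$ be the linear form $\ell(S)=S[\partial\Omega]-S[\partial\tO]$. By \eqref{hyp1}, $\ell(S(V))=0$ on $(0,V_0]$. Give the linear coordinates on $\mathbb S_j$ the degree $j+1$. Acting on polynomials as a derivation, each $\xi_k$ lowers the degree by one. Fix $V_1\in(0,V_0)$. Repeated integration of \eqref{ODE} from $V_1$ therefore ends after finitely many steps, and yields
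\[
0=\ell(S(V))=\sum_{r\ge0}\ \sum_{k_1,\dots,k_r}I_{k_1\cdots k_r}(V)\,(\xi_{k_r}\cdots\xi_{k_1}\ell)(S(V_1)).
\]
Here the iterated integrals, indexed by words $w$, are
\begin{equation}\label{iter}
I_\emptyset=1,\qquad I_{kw}(V)=\int_{V_1}^Vu_kI_w .
\end{equation}
They are linearly independent by Proposition~\ref{propB}, so every coefficient vanishes. Letting $V_1\to0$ gives $(\xi_{k_r}\cdots\xi_{k_1}\ell)(0)=0$ for every word. Consequently $\ell(\xi(0))=0$ for every $\xi$ in the Lie algebra $\mathfrak l$ generated by the $\xi_k$.

\emph{Step 3: the constant fields in $\mathfrak l$.} The bracket with a constant vector field is a directional derivative. Suppose that the constant fields $\int Y_1,\dots,\int Y_k$ belong to $\mathfrak l$. Their successive brackets with $\xi_k$ give the constant field $k!\int E(Y_1)\cdots E(Y_k)\,\dd S$. So the space of invariants $Y$ with $\int Y\in\mathfrak l$ has property \eqref{closure}, and it contains $\A$. Given $Y\in\A$, take $J$ at least as large as every weight occurring in $Y$. Step 2 then gives $\ell(\int Y)=0$.
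\end{proof}

We can now prove Theorem~\ref{thm1}. By Proposition~\ref{extract}, the surfaces $\partial\Omega$ and $\partial\tO$ satisfy \eqref{moments} with $\pi=\tilde\pi=1$. If case (i) of Proposition~\ref{rigid} fails, then (iii) holds when $d=2$, and (ii) or (iii) holds when $d=3$. So after an isometry, a component of $\partial\Omega$ and a component of $\partial\tO$ share an open piece, with the same normal. They are closed connected analytic hypersurfaces, so they coincide.

Remove these two components. The remaining surfaces still satisfy \eqref{moments}. In particular they have the same area, so they are both empty or both nonempty. Repeating the argument completes the proof of Theorem~\ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{sec3}
We first show that the charge determines the distribution function of $\phi$. We then write the equation as a Hamiltonian system for the level sets and deduce \eqref{moments} for them. Dividing all concentrations by $\epsilon$, we may assume that $\epsilon=1$. The dimension is arbitrary until Section~\ref{sec33}.

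\subsection{Distribution function of $\phi$}
Let $\phi_f$ and $\tilde\phi_f$ solve $-\Delta\phi=f(\phi)$ in the two domains, with the boundary values of part (a) or part (b) and with $V=V_0$.

\begin{proposition}\label{family}
Under the hypotheses of Theorem~\ref{thm2}(a) or (b), there is a nonempty set $\F$ of functions of the form \eqref{classical} such that the following hold for each $f\in\F$.
\begin{itemize}
\item[(F1)] $0<\phi_f,\tilde\phi_f<V_0$ in the interior, and $|\{\phi_f>c\}|=|\{\tilde\phi_f>c\}|$ for $0<c<V_0$.
\item[(F2)] Consider the curves $f_s\in\F$, $0\le s<s_0$, with $f_0=f$, finitely many valences and smooth coefficients. The closed span of their velocities $\partial_sf_s|_{s=0}$ has codimension at most one in $C[0,V_0]$.
\end{itemize}
\end{proposition}
\begin{proof}
We use twice that the functions $e^{-zc}$, $z=1,2,\dots$, span a dense subspace of $C[0,V_0]$.

(a) Let $\F$ be the convex cone of all functions \eqref{classical} with $f(0)=0$. It contains $e^{-zc}-e^{c}$ for every $z\ge1$. So its closed span is $\{g:g(0)=0\}$, and the curves $f+sg$ with $g\in\F$ give (F2).

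Integrating \eqref{Q} in $V$ shows that $\E_\Omega=\E_{\tO}$ on $\F$. Since the energy is a minimum with a unique minimizer,
\[
\frac{\dd}{\dd s}\Big|_{s=0^+}\E_\Omega(f+sg)=-\int_\Omega\int_0^{\phi_f(x)}g(c)\,\dd c\,\dd x=-\int_0^{V_0}g(c)\,|\{\phi_f>c\}|\,\dd c .
\]
Hence the two distribution functions agree almost everywhere. They are right-continuous, so (F1) follows.

(b) At an interior maximum of a nonconstant solution, the right side of \eqref{CCPB} would be less than $\sum_iz_i\bar c_i=0$, which is impossible. Interior minima are excluded in the same way, so $0<\phi<V$ (cf.\ \cite[Proposition 3.1]{LL}). The solution minimizes the strictly convex functional
\[
\frac12\int_\Omega|\nabla\phi|^2\,\dd x+|\Omega|\sum_i\bar c_iL(z_i),\qquad L(z)=\log\Big(\frac1{|\Omega|}\int_\Omega e^{-z\phi}\,\dd x\Big).
\]
The minimum vanishes at $V=0$, and its derivative in $V$ is the electrode charge. So the two cells have the same minimum at $V=V_0$, for every electrolyte.

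Let $z\ge1$, and differentiate the minimum as a neutral salt with valences $(z,-z)$ or $(z,-1)$ is added. This shows that
\[
|\Omega|\big(L(z)+L(-z)\big)\quad\text{and}\quad|\Omega|\big(L(z)+zL(-1)\big)
\]
are the same for both cells. As $z\to\infty$, we have $L(z)/z\to0$ and $L(-z)/z\to V_0$. Hence the cells have the same volume, then the same $L(-1)$, and then the same $L(z)$ for all $z\ge1$. Their solutions therefore have the same distribution. In particular the nonlocal terms in \eqref{CCPB} agree, so both solve $-\Delta\phi=f(\phi)$ with the same $f$ of the form \eqref{classical}. Let $\F$ be the set of these $f$. Then (F1) holds.

The set $\F$ consists of all functions \eqref{classical} with $\int_\Omega f(\phi_f)\,\dd x=0$. The derivative of this integral in a direction $g$ is $\int_\Omega g(\phi_f)h\,\dd x$, where $\Delta h+f'(\phi_f)h=0$ in $\Omega$ and $h=1$ on $\partial\Omega$. Since $h>0$, it is nonzero for $g(c)=e^{-z_1c}$. By the implicit function theorem, we can add a small amount of a species of any valence and remain in $\F$ by adjusting $c_1$. The resulting velocities, together with $e^{-z_1c}$, span a dense subspace. This proves (F2).
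\end{proof}

\subsection{The Hamiltonian system of level sets}
A \emph{state} is a surface $\Sigma$ with a smooth function $\pi>0$. A \emph{local functional} is a finite sum of integrals $\int_\Sigma F(\pi)Y\,\dd S$, where $F\in C^\infty(0,\infty)$ and $Y$ is a complete contraction of tensors $\nabla^iA$ and $\nabla^j\pi$. Suppose that $\Sigma$ moves with normal velocity $a$, and that $\pi$ changes at rate $b$ along the normal trajectories. Integration by parts on $\Sigma$ gives
\begin{equation}\label{firstvar}
\delta O=\int_\Sigma(O_\nu\,a+O_\pi\,b)\,\dd S
\end{equation}
for a local functional $O$, where $O_\nu$ and $O_\pi$ are local expressions of the same kind. Define the local functionals
\[
\{O,B\}=\int_\Sigma(O_\nu B_\pi-O_\pi B_\nu)\,\dd S,\qquad\partial O=\int_\Sigma O_\pi\,\dd S,\qquad B_F=\int_\Sigma F(\pi)\,\dd S .
\]
Note that $(B_F)_\pi=F'(\pi)$, $(B_F)_\nu=\kappa F(\pi)$ and $\partial B_F=B_{F'}$.

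The bracket satisfies the Jacobi identity, and $\partial$ is a derivation of it. To see this, describe nearby states in the coordinates of \eqref{graph} by $Z(y)$ and $P(y)=\pi(y,Z(y))$. Then $\delta P=b+\beta\,\delta Z$, where $\beta$ is the derivative of $\pi$ along the tangential part of $\partial_z$. With $\sigma=\dd S/\dd S_y$,
\[
\frac{\delta O}{\delta Z}=O_\nu-\beta\sigma O_\pi,\qquad\frac{\delta O}{\delta P}=\sigma O_\pi .
\]
In the canonical bracket of the variables $(Z,P)$ the terms containing $\beta$ cancel, and what remains is $\{O,B\}$. Finally, $\partial$ generates the translations $P\mapsto P+t$, which preserve the canonical bracket.

Call $(f,c)$ \emph{regular} if $f\in\F$ and $c\in(0,V_0)$ is a regular value of both $\phi_f$ and $\tilde\phi_f$. These functions are proper over $(0,V_0)$. So for each $f$, the regular $c$ form an open dense set. A regular pair defines the state
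\[
\Sigma=\{\phi_f=c\},\qquad\nu=\frac{\nabla\phi_f}{|\nabla\phi_f|},\qquad\pi=\frac12|\nabla\phi_f|^2,
\]
and likewise $(\tS,\tilde\pi)$. As $c$ increases, the state moves with
\[
a=\frac1{\sqrt{2\pi}},\qquad b=\nabla^2\phi_f(\nu,\nu)=-f(c)-\kappa\sqrt{2\pi}.
\]
With $\mathcal H=\int_\Sigma\sqrt{2\pi}\,\dd S$, this reads
\begin{equation}\label{flow}
\frac{\dd}{\dd c}\,O=\{O,\mathcal H\}-f(c)\,\partial O .
\end{equation}

For local functionals $O_1,O_2$, write $O_1\simeq O_2$ if $O_1(\Sigma,\pi)=O_2(\tS,\tilde\pi)$ for all regular $(f,c)$. The main point is that the two terms in \eqref{flow} can be observed separately.

\begin{lemma}\label{separate}
If $O_1\simeq O_2$, then $\partial O_1\simeq\partial O_2$, and $\{O_1,B_F\}\simeq\{O_2,B_F\}$ for all $F\in C^\infty(0,\infty)$.
\end{lemma}
\begin{proof}
Put
\[
T(f,c)=\{O_1,\mathcal H\}(\Sigma,\pi)-\{O_2,\mathcal H\}(\tS,\tilde\pi),\qquad R(f,c)=\partial O_1(\Sigma,\pi)-\partial O_2(\tS,\tilde\pi).
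\]
By \eqref{flow}, $T(f,c)-f(c)R(f,c)=0$ for all regular pairs.

Fix a regular pair, and let $f_s$ be a curve as in (F2), with velocity $g$. By the maximum principle and interior elliptic estimates, $\phi_{f_s}=\phi_f+s\psi+O(s^2)$ uniformly and in $C^\infty_{\rm loc}(\Omega)$. Here
\begin{equation}\label{psi}
\psi(x)=\int_\Omega G(x,y)\,g(\phi_f(y))\,\dd y,
\end{equation}
and $G\ge0$ is the Dirichlet Green function of $-\Delta-f'(\phi_f)$. It satisfies $\int_\Omega G\,\dd y\le1/\min_{[0,V_0]}|f'|$. The pair $(f_s,c)$ is regular for small $s$, and its state moves with
\[
a=-\frac{\psi}{|\nabla\phi_f|},\qquad b=\nabla\phi_f\cdot\nabla\psi+\frac a2\,\partial_\nu|\nabla\phi_f|^2 .
\]
Differentiating the identity in $s$ gives
\begin{equation}\label{atom}
\Lambda_c(g)-g(c)R(f,c)=0,
\end{equation}
where $\Lambda_c(g)=\partial_sT-f(c)\,\partial_sR$.

By \eqref{firstvar}, $\Lambda_c(g)$ is a sum of integrals of $\psi,\nabla\psi$ over $\Sigma$ and of $\tilde\psi,\nabla\tilde\psi$ over $\tS$, against smooth coefficients that do not depend on $g$. For $p>d$ and a neighborhood $N\Subset\Omega$ of $\Sigma$, the interior $W^{2,p}$ estimate gives
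\[
\sup_\Sigma(|\psi|+|\nabla\psi|)\le C\big(\|\psi\|_{L^p(N)}+\|g(\phi_f)\|_{L^p(N)}\big),
\]
and likewise for $\tilde\psi$. So \eqref{psi} extends $\Lambda_c$ to a bounded functional on $C[0,V_0]$, that is, to a measure. This measure has no atom at $c$. Indeed, if $0\le g_n\le1$ and the supports of $g_n$ shrink to $\{c\}$, then $g_n(\phi_f)\to0$ almost everywhere. The right side above then tends to zero by dominated convergence.

By (F2), the measures that annihilate all velocities at $f$ are multiples of one measure $\mu_f$. By \eqref{atom}, $\Lambda_c-R(f,c)\delta_c$ is such a multiple. Thus $R(f,c)=0$ unless $c$ is one of the countably many atoms of $\mu_f$. By continuity in $c$, $R=0$ for all regular pairs, and then $T=0$ as well.

We have shown that $\simeq$ is preserved by $\partial$ and by the bracket with $\mathcal H$. Since
\[
\{O,\partial B\}=\partial\{O,B\}-\{\partial O,B\},
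\]
it is preserved by the bracket with $B_F$ for $F(\pi)=\pi^{1/2-k}$ and all $k\ge0$. These functions span a dense subspace of $C^1$ on every compact subinterval of $(0,\infty)$. At a fixed state, $\{O,B_F\}$ depends continuously on $F\in C^1$. This proves the lemma.
\end{proof}

\begin{proposition}\label{levelmoments}
The identity \eqref{moments} holds for the states of every regular pair.
\end{proposition}
\begin{proof}
Differentiating (F1) in $c$ and using the coarea formula gives $B_F\simeq B_F$ for $F(\pi)=\pi^{-1/2}$. Repeated application of $\partial$, followed by approximation, extends this to every $F$.

Let $\mathfrak g$ be the Lie algebra generated by the $B_F$. By the Jacobi identity, it is spanned by the brackets $\{\cdots\{B_{F_1},B_{F_2}\},\dots,B_{F_r}\}$. So Lemma~\ref{separate} gives $O\simeq O$ for all $O\in\mathfrak g$. For invariants $X$ and $Y$,
\[
\Big\{\int Y\,\dd S,\int\pi^{k+1}X\,\dd S\Big\}=(k+1)\int\pi^kE(Y)X\,\dd S .
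\]
Consider the space of invariants $Y$ such that $\int\pi^kY\,\dd S\in\mathfrak g$ for all $k\ge0$. It contains $1$, and the last formula shows that it has property \eqref{closure}. Therefore it contains $\A$.
\end{proof}

\subsection{From a level set to the domain}\label{sec33}
Let $d\in\{2,3\}$. We claim that one of the cases of Proposition~\ref{rigid} holds for some regular pair with nonempty level sets. Suppose that (i) never holds.

First assume that $\dd\kappa\equiv0$ on $\Sigma$ and $\tS$ for all regular pairs. Then $O=\int|\dd\kappa|^2\,\dd S$ satisfies $O\simeq0$ and $0\simeq O$. By Lemma~\ref{separate}, so does $\{\{O,B_F\},B_F\}$. The bracket with $B_F$ is the derivative along the vector field $(a,b)=(F'(\pi),-\kappa F(\pi))$. Hence, at a state with $\dd\kappa\equiv0$,
\[
\{\{O,B_F\},B_F\}=2\int\big|\dd\big(D\kappa[F'(\pi)]\big)\big|^2\,\dd S .
\]
So $\dd(D\kappa[F'(\pi)])\equiv0$ on both surfaces. Fix a point $p$ and take $F'(\pi)=(\pi-\pi(p))^3$. By \eqref{var}, $|\dd\pi|^2\dd\pi=0$ at $p$. Thus (iii) holds for every regular pair.

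Otherwise $\dd\kappa\not\equiv0$ for some regular pair. Since (i) never holds, $d=3$, and $\dd\kappa\wedge\dd Y\equiv0$ on both surfaces for all $Y\in\A$ and all regular pairs. Apply the same argument to $O=\int|\dd\kappa\wedge\dd X_2|^2\,\dd S$, with $X_2$ from Lemma~\ref{lemA}(b). It gives
\[
\dd\big(D\kappa[a]\big)\wedge\dd X_2+\dd\kappa\wedge\dd\big(DX_2[a]\big)=0\quad\text{for }a=F'(\pi).
\]
For $a=(\pi-\pi(p))^5$, the value at $p$ is $5!\,|\dd\pi|^4\,\dd\kappa\wedge\dd\pi$. So $\dd\kappa\wedge\dd\pi=0$ on both surfaces, and (ii) holds. This proves the claim.

By Propositions~\ref{levelmoments} and \ref{rigid}, we can move $\tO$ by an isometry so that $\phi_f$ and $\tilde\phi_f$ have the same value and gradient on a piece of a hypersurface. They solve the same elliptic equation, so all their derivatives agree there. Since $f$ is analytic, both are real-analytic. Hence they coincide on a component $U$ of $\Omega\cap\tO$.

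Let $x\in\partial U$. Then $x$ lies on $\partial\Omega$ or on $\partial\tO$, so the common value $\phi_f(x)=\tilde\phi_f(x)$ is $0$ or $V_0$. By (F1), $x$ lies in neither domain. Thus $U$ is open and closed in both, and $\Omega=U=\tO$. In part (b) the boundary values identify the electrodes. The proof of Theorem~\ref{thm2} is complete.

\section{Proof of Theorem \ref{thm3}}\label{sec4}
\subsection{Generic domains}
The assumption $d\le3$ was used only to verify one of the cases of Proposition~\ref{rigid}. By Lemma~\ref{lemA}(a), a generic surface satisfies case (i). For Theorem~\ref{thm1}, this applies at each step of the removal of components.

For Theorem~\ref{thm2}, fix $f\in\F$. The function $\phi_f$ is smooth up to $\partial\Omega$, and its gradient does not vanish there by Hopf's lemma. So the nearby level sets converge smoothly to $\partial\Omega$, and some regular pair has a generic level set $\Sigma$. This proves Theorem~\ref{thm3}(a).

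\subsection{Counterexamples for $d\ge16$}
On the quaternionic plane $\mathbb H^2=\R^8$, let $p_0(v,w)=(v,-w)$. Let $p_1,\dots,p_4$ be the maps $(v,w)\mapsto(qw,\bar qv)$ with $q=1,\mathrm i,\mathrm j,\mathrm k$. These are anticommuting symmetric involutions with zero trace, and $p_0p_1p_2p_3p_4=-1$. Put $P_i^\pm=p_i\oplus(\pm p_i)$ on $\R^{16}$. For $x=(x',x'')\in\R^{16}\times\R^{d-16}$, define
\[
\ell_i^\pm=\langle P_i^\pm x',x'\rangle,\qquad F^\pm=\sum_{i=0}^4(\ell_i^\pm)^2,\qquad\Omega^\pm=\{|x|^4+\tau F^\pm(x)<1\}.
\]
For small $\tau>0$ these domains are analytic and strictly convex.

\emph{The domains are not congruent.} Both have their centroid at the origin. So a congruence would be an orthogonal map taking $F^+$ to $F^-$. Let $M\neq0$ be a symmetric $d\times d$ matrix, and extend $P_i^\pm$ by zero. Then
\[
\Big(\sum_{j,k}M_{jk}\partial_j\partial_k\Big)^2F^\pm=\sum_{i=0}^4\Big(8\,(\tr P_i^\pm M)^2+16\tr(P_i^\pm MP_i^\pm M)\Big)\ge-80\tr M^2 .
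\]
Equality holds exactly when $M$ is supported on $\R^{16}$ and anticommutes with every $P_i^\pm$. For the minus sign, the exchange of the two copies of $\R^8$ is such a matrix. For the plus sign there is none, because it would anticommute with $P_0^+\cdots P_4^+=-1$. Attainment of equality is invariant under orthogonal maps, so the domains are not congruent.

\emph{The charges are equal.} We use an averaging argument (cf.\ \cite{LR}). Let $\Theta^\pm=(|x'|^2,|x''|^2,\ell_0^\pm,\dots,\ell_4^\pm)$. For either sign,
\[
\Delta\ell_i=0,\qquad\nabla\ell_i\cdot\nabla\ell_j=4\delta_{ij}|x'|^2,\qquad\nabla|x'|^2\cdot\nabla\ell_i=4\ell_i .
\]
Hence $\Delta(h\circ\Theta^\pm)=(\mathcal Lh)\circ\Theta^\pm$ for polynomials $h$, with one operator $\mathcal L$ for both signs.

The standard Gaussian mean of a polynomial $u$ is $(e^{\Delta/2}u)(0)$. So the images of the Gaussian measure under $\Theta^\pm$ have the same moments. They have exponential tails, and therefore coincide. Since $|x|^2$ is a function of $\Theta^\pm$, the images of Lebesgue measure coincide too. Let $\mathcal X^\pm\subset L^2(\R^d)$ be the closed subspace of functions of $\Theta^\pm$. Then $\mathcal T:h\circ\Theta^+\mapsto h\circ\Theta^-$ is a unitary map from $\mathcal X^+$ to $\mathcal X^-$ that preserves distributions.

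By the exponential tails, the functions $(h\circ\Theta^\pm)e^{-|x|^2/2}$ with $h$ polynomial are dense in $\mathcal X^\pm$. For a homogeneous polynomial $u$ of degree $k$, the unitary Fourier transform of $ue^{-|x|^2/2}$ is $(-\mathrm i)^k(e^{-\Delta/2}u)e^{-|x|^2/2}$. Thus the Fourier transform preserves $\mathcal X^\pm$ and commutes with $\mathcal T$. The same is true of multiplication by a bounded radial function. It follows that $\mathcal T$ preserves the Dirichlet integral, and that the orthogonal projection onto $\mathcal X^\pm$ does not increase it.

This projection is the conditional expectation given $\Theta^\pm$, and $\Omega^\pm$ are the preimages of one set under $\Theta^\pm$. So the projection preserves $H_0^1(\Omega^\pm)$, and by Jensen's inequality it does not increase
\[
\int_{\Omega^\pm}\Big(\frac\epsilon2|\nabla v|^2+W(V+v)\Big)\dd x .
\]
The unique minimizers $v^\pm=\phi^\pm-V$, extended by zero, therefore lie in $\mathcal X^\pm$. Since $\mathcal T$ preserves the energy, $\mathcal Tv^+=v^-$. Hence $\phi^+$ and $\phi^-$ have the same distribution, and $Q_{\Omega^+}=Q_{\Omega^-}$. This proves Theorem~\ref{thm3}(b).

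\section*{Final Remark}
Theorem~\ref{thm2}(a) extends to the Robin condition $\phi+\gamma\sqrt\epsilon\,\partial_\nu\phi=V$, which models the Stern layer in \cite{LL}. Let $\gamma>0$ be fixed, let the domains be smooth, and suppose that their Robin charges agree for all classical electrolytes, all $V\in(0,V_0]$ and all small $\epsilon$. The Robin solution for the electrolyte $\epsilon f$ minimizes
\[
\int_\Omega\Big(\frac12|\nabla\phi|^2+W(\phi)\Big)\dd x+\frac1{2\gamma\sqrt\epsilon}\int_{\partial\Omega}(\phi-V)^2\,\dd S .
\]
It lies between $0$ and the Dirichlet minimizer, and converges to the latter in $H^1$ as $\epsilon\to0^+$. So the Robin charge divided by $\epsilon$ tends to $Q_\Omega(f,V,1)$, and Theorem~\ref{thm2}(a) applies.

\section*{Conclusion}
Area and total mean curvature are the first two members of a complete system of invariants contained in the charge of the diffuse layer. In dimensions two and three, one salt with steric effects determines every connected analytic electrode, and the family of classical electrolytes determines rough domains and closed cells. The nonlinear dependence on the voltage is what separates the curvature integrals that occur at the same order in the Debye length. In high dimensions, uniqueness holds for generic domains but fails in general.

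\appendix
\section{Boundary layer expansion of the normal derivative}\label{appA}
The construction is classical (cf.\ \cite{Fife}). We record it because we need the algebraic form of the coefficients.

\begin{proposition}\label{propA}
Assume (A1)--(A2). There are continuous maps $q_j:[0,\infty)\to\I_j$, with $q_0=\sqrt{2W}$, such that
\[
\lambda\,\partial_\nu\phi=\sum_{j=0}^J\lambda^jq_j(V)+O(\lambda^{J+1})\quad\text{on }\partial\Omega
\]
for every $J$ and every smooth $\Omega$ satisfying (A3). The error is uniform for bounded $V$ and for compact smooth families of domains.
\end{proposition}
\begin{proof}
In the coordinates $x=p-r\nu(p)$, with $\omega=\det(1-rA)$, the Euclidean Laplacian is
\[
\omega^{-1}\partial_r(\omega\,\partial_r)+\omega^{-1}\operatorname{div}_{\partial\Omega}\big(\omega(1-rA)^{-2}\nabla\big).
\]
Put $r=\lambda t$ and expand $\lambda^2\Delta\sim\partial_t^2+\sum_{i\ge1}\lambda^iL_i$. The operator $L_i$ has coefficients polynomial in $t$. It maps $\I_j$-valued functions of $t$ to $\I_{i+j}$-valued ones.

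Let $U_0$ solve $U_0'=-\sqrt{2W(U_0)}$ with $U_0(0)=V$. Inserting $\sum_j\lambda^jU_j$ into \eqref{PB} gives, for $j\ge1$,
\[
U_j''+f'(U_0)U_j=R_j,\qquad U_j(0)=U_j(\infty)=0 .
\]
Here $R_j$ is a linear combination of the terms $L_iU_{j-i}$ and $f^{(k)}(U_0)U_{j_1}\cdots U_{j_k}$, with $k\ge2$, $j_l\ge1$ and $\sum_lj_l=j$. The coefficient $f'(U_0)$ is bounded above by a negative constant. By induction, each problem has a unique solution with values in $\I_j$. It is continuous in $V\ge0$ and decays exponentially in $t$, together with its derivatives.

Cut off $\sum_{j\le J}\lambda^jU_j$ at a fixed distance from $\partial\Omega$. The resulting function has boundary value $V$ and solves the equation up to $O(\lambda^{J+1})$. By (A1) and the maximum principle, it differs from $\phi$ by $O(\lambda^{J+1})$. The boundary $W^{2,p}$ estimate on balls of radius $\lambda$ gives the same bound for $\lambda$ times the gradient of the difference. The claim follows with $q_j=-U_j'(0)$.
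\end{proof}

\section{Linear independence of the iterated integrals}\label{appB}
Step 2 below is the standard independence argument for Chen's iterated integrals (cf.\ \cite{Chen,DDMS}). Step 1 verifies its hypothesis, and it is the only place where (A4) is used.

\begin{proposition}\label{propB}
Under (A1), (A2) and (A4), the functions $I_w$ in \eqref{iter} are linearly independent on $(0,V_0)$.
\end{proposition}
\begin{proof}
In this proof a prime means $\dd/\dd V$. Let $\Bbbk=\R(e^V)$, so that $W'\in\Bbbk$. By (A4), $W$ has no meromorphic extension to $\mathbb C$. Also $V\notin\Bbbk$. Hence, for constants $a$ and $b$,
\begin{equation}\label{notink}
aV+bW\in\Bbbk\quad\Longrightarrow\quad a=b=0 .
\end{equation}
Moreover, $W$ is transcendental over $\Bbbk$. Otherwise, differentiating its minimal equation $W^n+rW^{n-1}+\dots=0$ would give $nW'+r'=0$, contrary to \eqref{notink}. Put $y=\sqrt W$ and $K=\Bbbk(y)$. This field is closed under differentiation and contains every $u_k$.

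\emph{Step 1: no nontrivial real linear combination of the $u_k$ is a derivative in $K$.} Suppose that $r\in K$ and that $r'$ is such a combination. Then $r'$ is a nonzero Laurent polynomial in $y$, with constant coefficients and only odd powers. Expand $r$ as a formal Laurent series $\sum_ir_iy^i$ in $1/y$, with $r_i\in\Bbbk$. Since $y'=W'/(2y)$,
\[
r'=\sum_i\Big(r_i'+\frac{i+2}2\,W'r_{i+2}\Big)y^i .
\]
So $r_i\neq0$ for some odd $i$; let $n$ be the largest such index. The coefficient of $y^n$ shows that $r_n'$ is constant, so $r_n$ is constant by \eqref{notink}. The coefficient of $y^{n-2}$ shows that $r_{n-2}'+\frac n2r_nW'$ is a constant $a$. Thus $\frac n2r_nW-aV\in\Bbbk$. By \eqref{notink}, $r_n=0$, a contradiction.

\emph{Step 2: independence over $K$.} Suppose that $\sum_wr_wI_w=0$ is a nontrivial finite relation with $r_w\in K$. Choose it so that the maximal length $n$ of its words is least, and then so that it has the fewest words of length $n$. Clearly $n\ge1$. Normalize so that some word $k_0v$ of length $n$ has coefficient $1$. Differentiation gives
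\[
\sum_w\Big(r_w'+\sum_ku_kr_{kw}\Big)I_w=0 .
\]
This relation has fewer words of length $n$, so all its coefficients vanish. Hence $r_w$ is constant for every word of length $n$, and $r_v'=-\sum_kr_{kv}u_k$ with $r_{k_0v}=1$. This contradicts Step 1.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Al} {\sc A. D. Alexandrov}, {\em A characteristic property of spheres}, Ann. Mat. Pura Appl., 58 (1962), pp.~303--315.
\bibitem{BDK} {\sc M. van den Berg, E. B. Dryden and T. Kappeler}, {\em Isospectrality and heat content}, Bull. Lond. Math. Soc., 46 (2014), pp.~793--808.
\bibitem{BG} {\sc M. van den Berg and P. B. Gilkey}, {\em Heat content asymptotics of a Riemannian manifold with boundary}, J. Funct. Anal., 120 (1994), pp.~48--71.
\bibitem{BVV} {\sc J. de Boer, E. Verlinde and H. Verlinde}, {\em On the holographic renormalization group}, J. High Energy Phys., 08 (2000), 003.
\bibitem{BAO} {\sc I. Borukhov, D. Andelman and H. Orland}, {\em Steric effects in electrolytes: a modified Poisson--Boltzmann equation}, Phys. Rev. Lett., 79 (1997), pp.~435--438.
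\bibitem{COSTH} {\sc E. Calabi, P. J. Olver, C. Shakiban, A. Tannenbaum and S. Haker}, {\em Differential and numerically invariant signature curves applied to object recognition}, Int. J. Comput. Vis., 26 (1998), pp.~107--135.
\bibitem{Chen} {\sc K.-T. Chen}, {\em Iterated path integrals}, Bull. Amer. Math. Soc., 83 (1977), pp.~831--879.
\bibitem{CI} {\sc P. Constantin and M. Ignatova}, {\em On the Nernst--Planck--Navier--Stokes system}, Arch. Ration. Mech. Anal., 232 (2019), pp.~1379--1428.
\bibitem{DKU} {\sc L. I. Daikhin, A. A. Kornyshev and M. Urbakh}, {\em Double-layer capacitance on a rough metal surface}, Phys. Rev. E, 53 (1996), pp.~6192--6199.
\bibitem{DDMS} {\sc M. Deneufch\^atel, G. H. E. Duchamp, V. Hoang Ngoc Minh and A. I. Solomon}, {\em Independence of hyperlogarithms over function fields via algebraic combinatorics}, in Algebraic Informatics, Lecture Notes in Comput. Sci. 6742, Springer, 2011, pp.~127--139.
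\bibitem{DGRP} {\sc B. Duplantier, R. E. Goldstein, V. Romero-Roch\'in and A. I. Pesci}, {\em Geometrical and topological aspects of electric double layers near curved surfaces}, Phys. Rev. Lett., 65 (1990), pp.~508--511.
\bibitem{FO} {\sc A. Feizmohammadi and L. Oksanen}, {\em An inverse problem for a semi-linear elliptic equation in Riemannian geometries}, J. Differential Equations, 269 (2020), pp.~4683--4719.
\bibitem{FKM} {\sc D. Ferus, H. Karcher and H.-F. M\"unzner}, {\em Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z., 177 (1981), pp.~479--502.
\bibitem{Fife} {\sc P. C. Fife}, {\em Semilinear elliptic boundary value problems with small parameters}, Arch. Ration. Mech. Anal., 52 (1973), pp.~205--232.
\bibitem{Fliess} {\sc M. Fliess}, {\em Fonctionnelles causales non lin\'eaires et ind\'etermin\'ees non commutatives}, Bull. Soc. Math. France, 109 (1981), pp.~3--40.
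\bibitem{GWW} {\sc C. Gordon, D. Webb and S. Wolpert}, {\em Isospectral plane domains and surfaces via Riemannian orbifolds}, Invent. Math., 110 (1992), pp.~1--22.
\bibitem{HK} {\sc R. Hermann and A. J. Krener}, {\em Nonlinear controllability and observability}, IEEE Trans. Automat. Control, 22 (1977), pp.~728--740.
\bibitem{Kac} {\sc M. Kac}, {\em Can one hear the shape of a drum?}, Amer. Math. Monthly, 73 (1966), no.~4, part II, pp.~1--23.
\bibitem{LLLS} {\sc M. Lassas, T. Liimatainen, Y.-H. Lin and M. Salo}, {\em Inverse problems for elliptic equations with power type nonlinearities}, J. Math. Pures Appl., 145 (2021), pp.~44--82.
\bibitem{Lee} {\sc C.-C. Lee}, {\em The charge conserving Poisson--Boltzmann equations: existence, uniqueness, and maximum principle}, J. Math. Phys., 55 (2014), 051503.
\bibitem{LR} {\sc A. Lytchak and M. Radeschi}, {\em Algebraic nature of singular Riemannian foliations in spheres}, J. Reine Angew. Math., 744 (2018), pp.~265--273.
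\bibitem{LL} {\sc J.-H. Lyu and T.-C. Lin}, {\em Asymptotic analysis of boundary layer solutions to Poisson--Boltzmann type equations in general bounded smooth domains}, arXiv:2506.20953 (2025).
\bibitem{Zak} {\sc V. E. Zakharov}, {\em Stability of periodic waves of finite amplitude on the surface of a deep fluid}, J. Appl. Mech. Tech. Phys., 9 (1968), pp.~190--194.
\bibitem{Z} {\sc S. Zelditch}, {\em Inverse spectral problem for analytic domains, II: $\mathbb Z_2$-symmetric domains}, Ann. of Math., 170 (2009), pp.~205--269.
\end{thebibliography}
\end{document}
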